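\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\i{^{-1}}
\def\s{\sigma}
\def\t{\tau}
\def\o{\omega}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\ca{\mathcal A}
\def\cc{\mathcal C}
\def\ch{\mathcal H}
\def\cm{\mathcal M}
\def\cn{\mathcal N}
\def\co{\mathcal O}
\def\cp{\mathcal P}
\def\fH{\mathfrak H}
\def\tW{\tilde W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Minimal length elements for pairs of involutions]{Minimal length elements for pairs of involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Coxeter group of finite rank. We extend the theorem of Geck--Pfeiffer, He--Nie and Marquis on minimal length elements from conjugacy classes to pairs of twisted involutions under simultaneous conjugation. This gives a reduction theorem for the double cosets of the fixed point groups of two diagram involutions. It fails for groups of diagram automorphisms of every order greater than two. We then show that the tensor product, over the Hecke algebra, of two deformed permutation modules on involutions is free, with a basis given by minimal length pairs. Conjugacy classes and the cocenter are the case of involutions that exchange the factors of $W\times W$.
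\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}\label{old} A conjugacy class $\cc$ of a Coxeter group, possibly twisted by a diagram automorphism, has two basic properties:

(1) Every element of $\cc$ can be brought to minimal length by conjugations by simple reflections, none of which increases the length.

(2) The minimal length elements of $\cc$ are all strongly conjugate.

For finite groups they are due to Geck and Pfeiffer \cite{GP1}; see also \cite{GKP}, \cite{He} and \cite{HN1}. For extended affine Weyl groups they are the main theorem of He and Nie \cite{HN2}. Marquis \cite{Ma1}, \cite{Ma2} proved them for all Coxeter groups. He also sharpened (2): besides cyclic shifts, one only needs to conjugate an element by the longest element of a finite standard parabolic subgroup that it normalizes.

\subsection{} In this paper we show that these properties belong to a larger class of orbits. Let $W$ act by simultaneous conjugation on pairs $(x,y)$ of twisted involutions, and give $(x,y)$ the length $\ell(x)+\ell(y)$. Each of $x$ and $y$ may lie in its own extended Coxeter group containing $W$ as a standard parabolic subgroup. Theorem \ref{main} says that every orbit satisfies (1) and the sharpened form of (2), for every $W$ of finite rank.

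The results of \S\ref{old} are the case where $x$ and $y$ exchange the two factors of $W\times W$ (Corollary \ref{conj}). As far as we know, the general statement is new even for finite and affine Weyl groups.

\subsection{} Conjugacy classes of $W$ correspond to double cosets of the diagonal in $W\times W$. Theorem \ref{double} extends (1) to the double cosets
$$W_I^\s\backslash W/W_J^\t,$$
where $\s$ and $\t$ are any diagram involutions of standard parabolic subgroups $W_I$ and $W_J$. Examples are $B_n\backslash A_{2n-1}/B_n$, $F_4\backslash E_6/F_4$ and their affine versions. He \cite{He} studied the case where both subgroups are graphs of isomorphisms between parabolic subgroups of the two factors of a product. One-sided cosets were studied in \cite{CFG} and \cite{CG}.

One would like to allow arbitrary groups of diagram automorphisms, more than two involutions, or arbitrary quasiparabolic sets in the sense of Rains and Vazirani \cite{RV}. We show in \S\ref{sharp} and \S\ref{qp} that each of these extensions is false.

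\subsection{} He and Nie \cite{HN2} also proved that minimal length elements give a basis of the cocenter of an affine Hecke algebra. He and Schremmer \cite{HS} recently did the same for the Weyl groups of Kac--Moody groups.

Our analogue of the cocenter is $\cm_X\otimes_\ch\cm_Y$. Here $\ch$ is the Hecke algebra, $X$ and $Y$ are $W$-sets of involutions, and $\cm_X$, $\cm_Y$ are their permutation modules, deformed by the formulas of \cite{RV}. We determine exactly when these formulas define modules. Whenever they do, we prove (Theorem \ref{basis}) that

(a) all minimal length pairs in an orbit have the same image in $\cm_X\otimes_\ch\cm_Y$;

(b) these images form a basis over $\ZZ[v,v\i]$.

Thus pairs of involutions have class polynomials. Unlike in the case of the cocenter, we know no formal way to deduce (a) from (2), and it needs a separate argument.

\subsection{} We take from \cite{HN1}, \cite{HN2} the idea of representing an orbit by chambers and following a flow, and from \cite{Ma1} the use of the Davis complex. For finite $W$ we follow the linear vector field $x+y$. For infinite $W$ we project alternately onto the fixed sets of $x$ and $y$; see \cite{BSS} for this classical procedure in CAT(0) spaces. To prove linear independence in (b), we glue linear forms coming from finite parabolic subgroups. Li, Nadler and Yun \cite{LNY} used the He--Nie function for a related gluing in the cocenter of the affine Hecke category.

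\section{Preliminary}

\subsection{} All Coxeter systems have finite rank. For such a system $(W,S)$, put $\tW=W\rtimes\Aut(W,S)$ and $\ell(w\delta)=\ell(w)$ for $\delta\in\Aut(W,S)$. For $K\subset S$, let $W_K$ be the subgroup generated by $K$ and $W^K$ the set of shortest representatives of $W/W_K$. If $W_K$ is finite, we call $K$ {\it spherical} and write $w_K$ for the longest element of $W_K$.

We count $1$ as an involution and write $g\cdot x=gxg\i$. If $x\in\tW$ is an involution and $s\in S$, the exchange condition shows that either $s\cdot x=x$ or $\ell(s\cdot x)=\ell(x)\pm2$.

An {\it involutive $W$-set} is a $W$-stable set $X$ of involutions of $\tW'$, where $(W',S')$ is any Coxeter system with $S\subset S'$ and $W=W'_S$. It is also an involutive $W_K$-set for each $K\subset S$.

\subsection{}\label{moves} Let $X,Y$ be involutive $W$-sets. For $z=(x,y)\in X\times Y$, set $g\cdot z=(g\cdot x,g\cdot y)$ and $\ell(z)=\ell(x)+\ell(y)$. For a $W$-orbit $\co$, let $\co_{\min}$ be the set of its shortest elements.

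A {\it cyclic shift} is a step from $z$ to $s\cdot z$, where $s\in S$ and $\ell(s\cdot z)\le\ell(z)$. We write $z\to z'$ if a sequence of cyclic shifts leads from $z$ to $z'$.

A {\it flip} is a step from $z$ to $w_K\cdot z$, where $K\subset S$ is spherical and both $x$ and $y$ normalize $W_K$. This is modelled on the $K$-conjugations of \cite{Ma2}. A flip preserves $\ell(x)$ and $\ell(y)$. Indeed, write $x=un$ with $u\in W_K$ and $n$ shortest in $W_Kx=xW_K$. Then $nKn\i=K$, so $w_K\cdot x=(w_K\cdot u)n$.

The {\it product} of successive steps by $g_1,\dots,g_r$ is $g_r\cdots g_1$.

\begin{lem}\label{ind}
Let $X$ be a transitive involutive $W$-set. There are $I\subset S$ and a $W_I$-stable subset $X_I\subset X$ such that $(a,x)\mapsto a\cdot x$ is a bijection $W^I\times X_I\to X$ and
$$\ell(a\cdot x)=2\ell(a)+\ell(x).$$
Moreover, $I=S$ if and only if the elements of $X$ normalize $W$. In that case $X$ can be identified with a $W$-conjugacy class of involutions of $\tW$, in a way that preserves the action on $W$ and shifts lengths by a constant.
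\end{lem}

\begin{proof}
The set $X$ lies in one double coset $WnW$, with unique shortest element $n$. This double coset is stable under inversion, so $n^2=1$. Put $I=S\cap nSn$. By Kilmoyer's description of parabolic double cosets (see \cite[\S2.1]{GP2}), each element of $WnW$ is uniquely of the form $aunb\i$ with $a,b\in W^I$ and $u\in W_I$, and the lengths of the four factors add. The inverse is $b(nu\i n)na\i$, so $a=b$ for an involution. Take $X_I=X\cap W_In$.

The element $n$ normalizes $W$ if and only if $nSn=S$. In that case, send $un$ to $u\delta$, where $\delta\in\Aut(W,S)$ is induced by $n$.
\end{proof}

\subsection{}\label{geom} If $W$ is finite, let $\Sigma$ be its Euclidean reflection representation. If $W$ is infinite, let $\Sigma$ be the Davis complex with the Moussong metric. The Davis complex is the geometric realization of the poset $\cp$ of cosets $gW_K$ with $K$ spherical, and the cosets containing $g$ span the chamber of $g$. In both cases chambers are closed, and we denote them by $gC_0$ for $g\in W$. Let $\fH$ be the set of {\it walls}, that is, of fixed sets of reflections. We use the following facts; see \cite{Da} and \cite{No}.

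(a) $\Sigma$ is a proper CAT(0) space, on which $\tW$ acts properly by isometries. The action is cocompact if $W$ is infinite.

(b) The walls and the chambers form locally finite families. The complement of a wall has two components, its {\it sides}, and they are convex. A geodesic with two points in a wall lies in that wall.

(c) Let $\fH(C,C')$ be the set of walls separating two chambers. A minimal gallery from $C$ to $C'$ crosses exactly these walls, once each. For $x\in\tW$ we have $\ell(x)=\sharp\fH(C_0,xC_0)$.

(d) The set $R_p$ of chambers containing a point $p$ has the form $gW_KC_0$ with $K$ spherical. Here $K\ne S$ unless $W$ is finite and $p=0$. We have $R_q\subset R_p$ for $q$ near $p$.

(e) A chamber is in $R_p$ if and only if it is on the side of $p$ for every wall not containing $p$. For each chamber $C$, there is a unique $\pr_p(C)\in R_p$ that is not separated from $C$ by a wall through $p$.

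\section{Minimal length elements for pairs of involutions}

\subsection{}\label{setup} Assume $S\neq\emptyset$ and fix involutions $\s,\t\in\tW$. Let $D$ be the group they generate. Define $g_k\in D$ for $k\in\ZZ$ by $g_0=1$, $g_{k+1}=g_k\s$ for even $k$, and $g_{k+1}=g_k\t$ for odd $k$.

For $C=gC_0$, put $z_C=(\s_C,\t_C)=g\i\cdot(\s,\t)$ and $h(C)=\ell(z_C)$. We call $C$ {\it minimal} if it minimizes $h$. A cyclic shift or flip of $z_C$ by $g'$ replaces $C$ by $gg'C_0$. We use these two words, and the symbol $\to$, for chambers as well.

For a $D$-stable set $\o\subset\fH$, put
$$h_\o(C)=\sharp(\o\cap\fH(C,\s C))+\sharp(\o\cap\fH(C,\t C)).$$
Thus $h=h_\fH$. For $x\in\{\s,\t\}$ the set $\fH(C,xC)$ is $x$-stable, and
\[\tag{a}\fH(C',xC')=\fH(C,xC)\,\triangle\,\fH(C,C')\,\triangle\,x\fH(C,C'),\]
where $\triangle$ is the symmetric difference. In particular, $h_\o(C)=h_\o(C')$ if no wall of $\o$ separates $C$ from $C'$.

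Call a path $\gamma:[0,b]\to\Sigma$ {\it descending} if the following holds for each wall $H$ not containing it. The path meets $H$ at finitely many times, and at each such time $t<b$, one of $\s\gamma(t)$, $\t\gamma(t)$ lies in the side of $H$ that the path enters.

\begin{lem}\label{path}
If $\gamma$ is descending and $C\in R_{\gamma(0)}$, then $C\to C'$ for some $C'\in R_{\gamma(b)}$.
\end{lem}

\begin{proof}
After subdividing, we may assume that for $0<t<b$ every wall through $\gamma(t)$ contains the path. Fix such a $t$ and put $p=\gamma(0)$ and $C'=\pr_{\gamma(t)}(C)$. Then $C'\in R_p\cap R_{\gamma(b)}$.

A minimal gallery from $C$ to $C'$ stays in $R_p$. Consider one of its steps, from $A$ to $A'$ across $H$. Then $p\in H$, $\gamma(t)\notin H$, and $A'$ is on the side of $\gamma(t)$. By assumption this side contains, say, $\s p$. Hence $H\in\fH(A,\s A)$ and $\s H\ne H$. By \S\ref{setup} (a), $\ell(\s_{A'})=\ell(\s_A)-2$. Since $\ell(\t_{A'})\le\ell(\t_A)+2$, the step is a cyclic shift.
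\end{proof}

\subsection{}\label{fin} Suppose that $W$ is finite. The operator $L=\s+\t$ on $\Sigma$ is self-adjoint. Write its largest eigenvalue as $2\cos\theta$ with $0\le\theta\le\pi$. Let $E$ be the eigenspace and put $M=E-\{0\}$.

\begin{prop}\label{redfin}
Let $W$ be finite. Then

(1) For each chamber $C$, there is a chamber $C'$ meeting $M$ with $C\to C'$.

(2) Each point of $M$ lies in a minimal chamber.
\end{prop}

\begin{proof}
Call $p\in M$ regular if each wall through $p$ contains $E$.

(1) Let $H=\ker\alpha$ be a wall. If $\alpha L$ is a multiple of $\alpha$, then $e^{tL}q\notin H$ for all $t$ and all $q\notin H$. Otherwise $\ker\alpha\cap\ker\alpha L$ has codimension two, so the union of its images under the maps $e^{-tL}$ has measure zero. Hence there is an interior point $q$ of $C$ such that $\gamma(t)=e^{tL}q$ meets all walls transversally and the orthogonal projection $p$ of $q$ to $E$ is regular.

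Since $\gamma'=\s\gamma+\t\gamma$, the path is descending on each interval $[0,b]$. Also $e^{-2b\cos\theta}\gamma(b)$ tends to $p$, so $R_{\gamma(b)}\subset R_p$ for large $b$. By Lemma \ref{path}, $C\to C'$ for a chamber $C'$ containing the regular point $p$.

(2) Let $\o_0$ be the set of walls containing $gE$ for all $g\in D$, and $\o_1=\fH-\o_0$. We claim that

(a) if $C$ contains a regular point $p$, then $h_{\o_1}(C)=\frac{2\theta}\pi\sharp\o_1$.

Let $N$ be an even period of $(g_k)$ and let $H=\ker\alpha\in\o_1$. The sequence $a_k=\alpha(g_kp)$ is nonzero and $N$-periodic. As $g_{k-1}+g_{k+1}=g_kL$, it satisfies $a_{k-1}+a_{k+1}=2\cos\theta\,a_k$. So it is constant if $\theta=0$ and alternating if $\theta=\pi$. Otherwise $a_k=c\cos(k\theta+\phi)$ with $N\theta\in2\pi\ZZ$, and any zero term lies between nonzero terms of opposite signs.

In each case $H$ separates $g_kC$ from $g_{k+1}C$ for exactly $N\theta/\pi$ values of $k$ modulo $N$. Summing over $H$ gives $\frac N2h_{\o_1}(C)=\frac{N\theta}\pi\sharp\o_1$, which is (a).

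By the proof of (1), some minimal chamber $C$ contains a regular point. Let $q$ be any regular point. Then $C$ and $\pr_q(C)$ have the same $h_{\o_0}$, since the walls of $\o_0$ contain $q$. They have the same $h_{\o_1}$ by (a). So $\pr_q(C)$ is minimal. Regular points are dense in $M$, and (2) follows.
\end{proof}

\subsection{} Suppose that $W$ is infinite. For $x\in\{\s,\t\}$, let $\pi_x(p)$ be the midpoint of $[p,xp]$. It is the unique point of the fixed set $\Sigma^x$ nearest to $p$, because $d(p,xp)\le2d(p,q)$ for $q\in\Sigma^x$, with equality only at the midpoint. The map $\pi_x$ is $1$-Lipschitz by convexity of the metric. Put $P=\pi_\s\pi_\t$ and let $M$ be the fixed set of $P$.

\begin{prop}\label{redinf}
Let $W$ be infinite. Then $M$ is nonempty and convex, and for each $p\in\Sigma$ the sequence $P^kp$ converges to a point of $M$. Statements (1) and (2) of Proposition \ref{redfin} hold for this $M$.
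\end{prop}

\begin{proof}
For $p\in\Sigma^\s$, put $\rho(p)=d(p,\Sigma^\t)=\frac12d(p,\s\t p)$. Then
$$\rho(Pp)\le d(Pp,\pi_\t p)\le d(p,\pi_\t p)=\rho(p),$$
and $\rho(Pp)=\rho(p)$ only if $Pp=p$. The displacement of $\s\t$ attains its minimum, on a convex set \cite[II.6.2, II.6.10]{BH}. This set is $\s$-stable, so it meets $\Sigma^\s$. A point of the intersection minimizes $\rho$ and hence lies in $M$. The set $M$ is convex because $P$ is $1$-Lipschitz and geodesics are unique.

For $a\in M$ the distances $d(P^kp,a)$ do not increase. So $(P^kp)$ has an accumulation point $p'$. Since $\rho(P^kp)$ is monotone, $\rho(Pp')=\rho(p')$. Thus $p'\in M$, and $P^kp$ converges to $p'$.

(1) Each segment $[p,\pi_xp]$ is descending. Indeed, if $q\ne\pi_xp$ lies on it, then $xq$ lies further along the geodesic $[p,xp]$, and \S\ref{geom} (b) applies. Let $p\in C$. By Lemma \ref{path}, for each $k$ we have $C\to C_k$ for some $C_k$ containing $P^kp$. For large $k$, the chamber $C_k$ contains the limit point.

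(2) Let $a\in M$, $b=\pi_\t a$, and let $C$ be minimal. Suppose that $a=b$. Then $D$ fixes $a$, and so preserves the set $\o$ of walls through $a$. For $C'=\pr_a(C)$ we get $h(C')=h_\o(C')=h_\o(C)\le h(C)$.

Suppose that $a\ne b$. Then $a$ is the midpoint of $[b,\s b]$ and $b$ is the midpoint of $[a,\t a]$. So the segments $g_k[a,b]$ form a local geodesic, and hence a geodesic line $\Lambda$ \cite[II.1.4]{BH}. The involutions $\s,\t$ act on $\Lambda$ as the reflections in $a,b$. Choose an interior point $q$ of $[a,b]$ such that $R_q\subset R_a$ and each wall through $q$ contains $\Lambda$. Put $C'=\pr_q(C)$. It is enough to show that $h_\o(C')\le h_\o(C)$ for each $D$-orbit $\o$ of walls.

Let $H\in\o$. If $\Lambda\subset H$, the two numbers are equal. So assume that $\Lambda\not\subset H$ and $h_\o(C')>0$. For a chamber $A$, let $c(A)$ be the number of $k\in\ZZ$ with $H\in\fH(g_kA,g_{k+1}A)$. The points $g_kq\in g_kC'$ lie in order along $\Lambda$ and are not on $H$. Hence $H$ crosses $\Lambda$ in a single point and $c(C')=1$. In particular the stabilizer $D_H$ is finite. Counting the pairs $(g,x)\in D\times\{\s,\t\}$ with $H\in\fH(gA,gxA)$ gives
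$$2c(A)=\sharp D_H\cdot h_\o(A).$$
The distance to $H$ is a convex function on $\Lambda$ with a single zero, so it tends to infinity at both ends. Since $d(g_kq,g_kC)$ is constant, $g_kC$ is on the side of $g_kq$ for large $|k|$. Therefore $c(C)\ge1=c(C')$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $X,Y$ be involutive $W$-sets and $\co$ a $W$-orbit in $X\times Y$. Then

(1) For each $z\in\co$, there is $z'\in\co_{\min}$ with $z\to z'$.

(2) Let $g\in W$ and suppose that $z$ and $g\cdot z$ lie in $\co_{\min}$. Then a sequence of cyclic shifts and flips, with product $g$, leads from $z$ to $g\cdot z$.
\end{thm}

\begin{proof}
We use induction on $\sharp S$, the case $S=\emptyset$ being trivial. We may assume that $X$ and $Y$ are transitive. Note that steps inside $\co_{\min}$ can be reversed.

Suppose that Lemma \ref{ind} gives $I\ne S$ for $X$. Each $z\in\co$ is $a\cdot z_1$ with $a\in W^I$ and $z_1\in\co_I=\co\cap(X_I\times Y)$. Remove the letters of $a$ from the left, one at a time. Each step shortens the first component by $2$, so $z\to z_1$ with product $a\i$. Moreover, an element of $W$ taking one point of $\co_I$ to another lies in $W_I$. So the theorem for $\co$ follows from the theorem for the $W_I$-orbit $\co_I$. The same applies to $Y$.

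We may therefore assume that $\co$ is the orbit of a pair $(\s,\t)$ as in \S\ref{setup}. Write $C\sim C'$ if two minimal chambers are joined by cyclic shifts and flips. We must show that each chamber can be shifted to a minimal one, and that $\sim$ has only one class.

Let $p\in M$. The $z_C$ with $C\in R_p$ form an orbit of a proper subgroup $W_K$. By part (2) of Propositions \ref{redfin} and \ref{redinf}, $R_p$ contains a minimal chamber. By induction, each chamber of $R_p$ can be shifted to a minimal one, and the minimal chambers of $R_p$ lie in one $\sim$-class $\kappa(p)$. Part (1) of the two propositions now proves (1). It also shows that every class is some $\kappa(p)$.

By \S\ref{geom} (d), $\kappa$ is locally constant on $M$. This proves (2) if $M$ is connected. Otherwise $W$ is finite and $E$ is a line. The flip by $w_S$ takes $C$ to $-C$, so $\kappa(-p)=\kappa(p)$, and (2) holds again.
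\end{proof}

The next two consequences, in the setting of \S\ref{setup}, are used in Section \ref{coc}.

\begin{cor}\label{each}
If $C$ is minimal, then $h_\o(C)\le h_\o(C')$ for every chamber $C'$ and every $D$-orbit $\o$ of walls.
\end{cor}

\begin{proof}
A sequence of cyclic shifts and flips leads from $C'$ to $C$. By \S\ref{setup} (a), a cyclic shift changes $h_\o$ for at most one orbit, so it increases none of them. A flip crosses a $D$-stable set of walls, so it changes none of them.
\end{proof}

\begin{cor}\label{contr}
Let $W$ be infinite and $n\ge\min h$. The union $\Sigma_n$ of the chambers $C$ with $h(C)\le n$ is connected and simply connected.
\end{cor}

\begin{proof}
We have $M\subset\Sigma_n$. By Lemma \ref{path}, $[p,\pi_xp]\subset\Sigma_n$ for $p\in\Sigma_n$ and $x\in\{\s,\t\}$. So a map $f$ from a sphere to $\Sigma_n$ is homotopic in $\Sigma_n$ to each $P^kf$. The maps $P^kf$ are equicontinuous, so they converge uniformly to a map $f_\infty$ into $M$. All their images lie in one finite subcomplex of $\Sigma_n$, and sufficiently close maps into a finite complex are homotopic. Hence $f$ is homotopic to $f_\infty$, which is null-homotopic because $M$ is convex.
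\end{proof}

\section{Conjugacy classes and double cosets}

\subsection{}\label{group} Let $\iota$ exchange the factors of $W\times W$. For $a\in\tW$, the element $x_a=(a,a\i)\iota$ is an involution of length $2\ell(a)$, and $(g,g')\cdot x_a=x_{ga(g')\i}$.

Recall that strong conjugacy is generated by the steps from $w$ to $gwg\i$, with $g\in W$, that preserve the length and for which $gw$ or $wg\i$ has length $\ell(g)+\ell(w)$. We recover the results of \S\ref{old} as follows.

\begin{cor}\label{conj}
For any $J\subset S$, each $W_J$-conjugacy class $\cc$ of $\tW$ satisfies \S\ref{old} (1) and (2), with conjugating elements in $W_J$.
\end{cor}

\begin{proof}
The pairs $(x_a,x_b)$ with $b\in W_J$ and $ab\i\in\cc$ form a $W_J\times W_J$-orbit $\co$. Put $\eta(x_a,x_b)=ab\i$. Then $2\ell(\eta(z))\le\ell(z)$, with equality for $b=1$. So $\eta(\co_{\min})=\cc_{\min}$. A cyclic shift either fixes $\eta(z)$ or conjugates it by a simple reflection.

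By Theorem \ref{main} (1) for $(x_w,x_1)$, any $w\in\cc$ is joined to $\cc_{\min}$ by simple conjugations through elements of length at most $\ell(w)$. Stopping at the first drop in length and using induction on $\ell(w)$ gives (1).

Length-preserving simple conjugations are strong conjugations. A flip in $\co_{\min}$ replaces $w=\eta(z)$ by $w_K\cdot w$, where $w$ normalizes $W_K$. Write $w=un$ as in \S\ref{moves}, and put $g=w_Ku\i$ and $u'=w_K\cdot u$. Then $\ell(gw)=\ell(g)+\ell(w)$, and $gwg\i=nu'$ has length $\ell(w)$. Moving the letters of $u'$ to the front gives $u'n=w_K\cdot w$. So (2) follows from Theorem \ref{main} (2).
\end{proof}

\subsection{}\label{ext} Let $I\subset S$ and let $\s$ be an automorphism of $(W_I,I)$ with $\s^2=1$. Write $G_\s=W_I^\s$ for its fixed group. Let $S_\s$ be the set of $w_K$ for the spherical $\s$-orbits $K\subset I$. The descent set of an element of $G_\s$ is spherical and $\s$-stable. Hence each element of $G_\s$ is a length-additive product of elements of $S_\s$.

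Enlarge $S$ to $S'$ by adding a new generator $\s(s)$ for each $s\in S-I$. Extend the Coxeter matrix $\s$-invariantly, with label $\infty$ between $s$ and $\s(t)$ for all $s,t\in S-I$. Then $\s$ is an involution in $\tW'$. The new $\s$-orbits are not spherical, so the fixed group of $\s$ in $W'$ is still $G_\s$. Thus $W\cdot\s\cong W/G_\s$ is an involutive $W$-set.

We first treat one-sided cosets; compare \cite{CFG} and \cite{CG}.

\begin{lem}\label{one}
Let $g\in W$. The minimal length in $G_\s g$ is $\frac12\ell(g\i\s g)$. Some element of this length can be reached from every element of $G_\s g$ by left multiplications by elements of $S_\s$, none of which increases the length.
\end{lem}

\begin{proof}
We work in the space $\Sigma$ of $W'$, with $C=gC_0$. The $\s$-fixed chambers are the $A=aC_0$ with $a\in G_\s$. Let $k(A)$ be the number of walls separating $A$ from both $C$ and $\s C$. Then
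$$2\ell(a\i g)=\sharp\fH(A,C)+\sharp\fH(A,\s C)=\ell(g\i\s g)+2k(A).$$
Let $q\in C$ lie on no wall, and let $p$ be the midpoint of $[q,\s q]$. The chamber $A_0=\pr_p(C_0)$ is $\s$-fixed. A side of a wall containing $q$ and $\s q$ contains $p$, so $k(A_0)=0$. Hence $k$ does not increase along a minimal gallery ending at $A_0$. By \S\ref{ext}, such a gallery from $A$ can be assembled from elements of $S_\s$.
\end{proof}

\begin{thm}\label{double}
Let $\s,\t$ be diagram involutions of two standard parabolic subgroups of $W$. Any $w\in W$ can be brought to a shortest element of $G_\s wG_\t$ by left multiplications by elements of $S_\s$ and right multiplications by elements of $S_\t$, none of which increases the length.
\end{thm}

\begin{proof}
Put $n=\ell(w)$. Call two elements linked if they are joined by multiplications of these two kinds through elements of length at most $n$. As in Corollary \ref{conj}, it suffices to link $w$ to a shortest element.

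Let $\co$ be the orbit of $z_0=(\s,w\t w\i)$. For $z=(a\i\s a,b\t b\i)\in\co$ with $\ell(z)\le2n$, put
$$B(z)=\{a'b';\ a'\in G_\s a,\ b'\in bG_\t,\ \ell(a')+\ell(b')\le n\}\subset G_\s wG_\t.$$
Then $w\in B(z_0)$. By Lemma \ref{one}, the elements of $B(z)$ are linked to each other, and one of them has length at most $\frac12\ell(z)$. For any $w'$ in the double coset, $(\s,w'\cdot\t)$ is an element of $\co$ of length at most $2\ell(w')$. So for $z\in\co_{\min}$, the set $B(z)$ contains a shortest element of the double coset.

By Theorem \ref{main} (1), it remains to show that $B(z)$ meets $B(s\cdot z)$ for a cyclic shift with $s\cdot z\ne z$. Here $s$ shortens one component, say the first. Choose $a,b$ so that $as$ is shortest in $G_\s as$ and $b$ is shortest in $bG_\t$. Then $\ell(as)+\ell(b)=\frac12\ell(z)-1\le n-1$. Hence $ab=(as)(sb)$ lies in both sets.
\end{proof}

\subsection{}\label{sharp} The number two cannot be increased in Theorems \ref{main} and \ref{double}.

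\begin{prop}
For each $n\ge3$ there are a finite Weyl group $W_0$ and $w_1,\dots,w_n\in W_0$ with the following property. From some $g\in W_0$, no minimum of $f(g)=\sum_i\ell(g\i w_i)$ can be reached by steps $g\mapsto gs$ that do not increase $f$.
\end{prop}

\begin{proof}
The function $f$ is a sum of distances to $n$ chambers. Adding two opposite chambers changes it by a constant, so it suffices to treat $n=3,4$.

For $n=3$, number the chambers of type $B_2$ cyclically by $\ZZ/8$ and take the chambers $0,2,5$. Then $f(4)=f(6)=7$, $f(5)=6$ and $f(0)=5$.

For $n=4$ we use a device from rank aggregation \cite{DKNS}. Chambers of type $A_4$ are orderings of five letters, and the distance counts the pairs ordered differently. Take $12345$, $45213$, $51234$ and $34521$. Each of the relations
$$1\prec3,\quad2\prec3,\quad3\prec4,\quad4\prec5,\quad5\prec1,\quad5\prec2$$
holds in three of these orderings, and the other four pairs are tied. So $f=14+2k$, where $k$ counts the displayed relations that fail. We have $k=2$ at $12345$ and $21345$, $k=3$ at all their other neighbours, and $k=1$ at $51234$.
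\end{proof}

Any group of order $n$ acts on $W_0^n$ by permuting the factors simply transitively, and its fixed group is the diagonal. So Theorem \ref{double} fails for every group of order $n\ge3$, even for one-sided cosets. Also, $W_0$ with length $2\ell$ is an involutive $W_0$-set, by \S\ref{ext} with $I=\emptyset$. So Theorem \ref{main} (1) fails for products of $n\ge3$ involutive sets.

\subsection{}\label{qp} Theorem \ref{main} (1) also fails for products of two quasiparabolic sets. Let $W$ have type $G_2$, and let $X,Y$ be its quotients of types $A_2$ and $A_1\times A_1$, with their length functions as heights. Both quotient maps preserve reflections and simple reflections, so $X$ and $Y$ inherit the axioms of \cite[\S2]{RV} from the regular actions. The orbit of $(1,1)$ is a $12$-cycle with total heights
$$0,2,4,4,2,2,2,2,2,4,4,2.$$
One cannot leave the five middle points without increasing the height.

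\section{Class polynomials}

\subsection{}\label{mod} Put $\ca=\ZZ[v,v\i]$ and $\xi=v-v\i$. Let $\ch$ be the Hecke algebra of $W$ over $\ca$, with standard basis $(T_w)$ and $T_s^2=\xi T_s+1$. Let $\ch_K$ be the Hecke algebra of $W_K$.

For an involutive $W$-set $X$, let $\cm_X$ be the free $\ca$-module with basis $(e_x)_{x\in X}$. Following \cite{RV}, put
$$T_se_x=\begin{cases}e_{s\cdot x},&\text{if }\ell(s\cdot x)>\ell(x),\\ e_{s\cdot x}+\xi e_x,&\text{if }\ell(s\cdot x)<\ell(x),\\ ve_x,&\text{if }s\cdot x=x.\end{cases}$$
These operators satisfy the quadratic relations. We call $X$ {\it deformable} if they also satisfy the braid relations.

Let $X$ and $X_I$ be as in Lemma \ref{ind}. For $a\in W^I$ and $s\in S$, either $sa\in W^I$ or $sa=at$ with $t\in I$. Comparing the operators $T_s$ in these two cases shows that

(a) if $X_I$ is a deformable $W_I$-set, then $X$ is deformable, and $T_a\otimes e_x\mapsto e_{a\cdot x}$ is an isomorphism $\ch\otimes_{\ch_I}\cm_{X_I}\to\cm_X$.

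\begin{lem}\label{deform}
An involutive $W$-set $X$ is deformable if and only if, for all $s\ne t$ in $S$ with $st$ of odd order, each $x\in X$ that normalizes $W_{\{s,t\}}$ centralizes it.
\end{lem}

\begin{proof}
We may assume that $S=\{s,t\}$, that $st$ has finite order $m$, and that $X$ is transitive. If $I\ne S$ in Lemma \ref{ind}, the condition is empty, and $X$ is deformable by \S\ref{mod} (a). So let $X\subset\tW$. If $X$ is a point, there is nothing to prove. Otherwise $x\in X$ acts on the plane $\Sigma$ as a reflection. The length of $g\i\cdot x$ is $2m\psi/\pi$, where $\psi\in[0,\pi/2]$ is the angle between the mirror of $x$ and the bisector of $gC_0$.

Let $m$ be even. Then $W/\{\pm1\}$ is dihedral of order $m$. The set $X$ is its quotient by a parabolic subgroup of rank at most one, with twice the usual length up to a constant. So $T_s$ and $T_t$ satisfy the braid relation of length $m/2$, and hence that of length $m$.

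Let $m=2k+1$. Then $X$ is a path, with two branches of $k$ edges issuing from a middle point $x_0$. The length either increases along both branches or decreases along both. Suppose that it increases. Apply to $e_{x_0}$ the alternating product of $m$ operators in which $T_s$ acts first. After $k+1$ steps we have $ve_{x_k}$, where $x_k$ is the end of the branch through $s\cdot x_0$. So the final result is supported on this branch. It involves $e_{x_k}$, since all nonzero matrix entries are positive for $v>1$. The other product is supported on the other branch, so the braid relation fails. If the length decreases, argue in the same way with $T_s\i$, $T_t\i$ and $0<v<1$.
\end{proof}

For instance, the fixed-point-free involutions of a symmetric group form a deformable set, as do all the perfect involutions of \cite{RV}. If $W$ is right-angled, every involutive $W$-set is deformable.

\subsection{}\label{rel} Let $X,Y$ be deformable. Their {\it relative cocenter} $\cn=\cm_X\otimes_\ch\cm_Y$ is the quotient of $\cm_X\otimes_\ca\cm_Y$ by the relations
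$$T_se\otimes e'=e\otimes T_se'\qquad(s\in S).$$
For $z=(x,y)$, let $[z]=[x,y]$ be the image of $e_x\otimes e_y$.

For example, let $\delta\in\Aut(W,S)$ and take the $W\times W$-sets $X=\{x_a;\ a\in W\delta\}$ and $Y=\{x_b;\ b\in W\}$ of \S\ref{group}. Then $\cm_X$ and $\cm_Y$ are the bimodules $\ch T_\delta$ and $\ch$. The map $[x_a,x_b]\mapsto T_aT_{b\i}$ identifies $\cn$ with the twisted cocenter $\ch T_\delta/[\ch,\ch T_\delta]$.

\begin{prop}\label{span}
A length-preserving cyclic shift does not change $[z]$. If $z$ is not shortest in its orbit, then $[z]$ is a combination, with coefficients in $\NN[v,\xi]$, of elements $[z']$ such that $z'$ is shortest in its orbit and $\ell(z')<\ell(z)$.
\end{prop}

\begin{proof}
For $z=(x,y)$, the defining relations give
$$[z]=\begin{cases}[s\cdot z],&\text{if }\ell(s\cdot z)=\ell(z),\\ v[s\cdot z],&\text{if }\ell(s\cdot z)=\ell(z)-2,\\ [s\cdot z]+\xi[s\cdot x,y],&\text{if }\ell(s\cdot z)=\ell(z)-4.\end{cases}$$
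Now apply Theorem \ref{main} (1) and induction on $\ell(z)$.
\end{proof}

\section{The relative cocenter}\label{coc}

\begin{thm}\label{basis}
Let $X,Y$ be deformable involutive $W$-sets. Then

(1) For each $W$-orbit $\co\subset X\times Y$, the element $e_\co=[z]$ is the same for all $z\in\co_{\min}$.

(2) The elements $e_\co$ form an $\ca$-basis of $\cm_X\otimes_\ch\cm_Y$.
\end{thm}

\subsection{} The proof is by induction on $\sharp S$, the case $S=\emptyset$ being trivial. We may assume that $X,Y$ are transitive. If $I\ne S$ in Lemma \ref{ind}, then $\cn=\cm_{X_I}\otimes_{\ch_I}\cm_Y$ by \S\ref{mod} (a). We saw in the proof of Theorem \ref{main} that the orbits $\co$ correspond to the $W_I$-orbits $\co_I$, and that each element of $\co$ can be shifted into $\co_I$. So the theorem follows by induction. The same applies to $Y$.

From now on $X,Y\subset\tW$. For each orbit we choose a point $(\s,\t)$ and use the notation of Section 2.

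\subsection{} Let $W$ be finite. For $p\in M$, induction shows that $[z_C]$ has the same value $e(p)$ for all minimal $C\in R_p$. The function $e$ is locally constant on $M$. By Propositions \ref{redfin} and \ref{span}, its values include $[z_C]$ for every minimal chamber $C$. Thus (1) holds for the orbit unless $E$ is a line.

\begin{lem}\label{line}
If $E=\RR p$, then $e(-p)\in v^\ZZ e(p)$.
\end{lem}

\begin{proof}
Suppose that $W=W_K\times W_{S-K}$ with both factors nontrivial and normalized by $D$. Then $E$ lies in one of the two summands of $\Sigma$, say that of $K$. The flip by $w_K$ takes $R_p$ to $R_{-p}$, so $e(-p)=e(p)$ by induction. We may thus assume that $D$ permutes the irreducible factors of $W$ transitively.

If some product of two simple reflections has even order greater than $2$, the factors have type $B_n$, $F_4$ or $I_2(2k)$. Then $w_S=-1$, so $z_{-C}=z_C$ and we are done. Assume that there is no such product. Call $g_k$ odd if $k$ is odd. Then

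(a) for each odd $g\in D$ and each root $\alpha$, either $g\alpha=\pm\alpha$ or $g\alpha\perp\alpha$.

Indeed, after conjugating in $D$ we may assume that $g\in\{\s,\t\}$. If (a) fails, the roots in the plane spanned by $\alpha$ and $g\alpha$ give an irreducible parabolic subgroup of rank two. Its label is odd, and $g$ normalizes it without centralizing it. This contradicts Lemma \ref{deform}.

For a $D$-orbit $\o$ of walls, let $V_\o$ be the span of the roots of its walls. This space is $D$-stable. As $E$ is a line, either $p\in V_\o$ or $p\perp V_\o$. Call $\o$ {\it folded} if some odd element fixes one of its walls.

Let $\o$ be folded. Any two of its walls are exchanged by an odd element, so they are orthogonal by (a). The product $r$ of their reflections commutes with $D$ and acts as $-1$ on $V_\o$. If $p\in V_\o$, then $rp=-p$ and $z_{rC}=z_C$, and we are done. So we may assume that all walls of folded orbits contain $p$.

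Let $\o$ be unfolded, and let $\alpha$ be the root of one of its walls. By (a), $V_\o$ is the orthogonal sum of the span of the $g_{2k}\alpha$ and the span of the $g_{2k+1}\alpha$. Let $\epsilon$ be $1$ on the first summand and $-1$ on the second. It anticommutes with $\s$ and $\t$. Hence $\epsilon(\s-\t)$ is skew-adjoint on $V_\o$ and commutes with $L$.

Since the roots span $\Sigma$, we have $p\in V_\o$ for some unfolded $\o$. A skew-adjoint operator that preserves a line kills it. So $\s p=\t p=\pm p$. The sign is $+$, since otherwise $\epsilon p$ would have a larger $L$-eigenvalue than $p$. Therefore $E$ is the fixed space of $D$.

Let $U$ be the space on which both $\s$ and $\t$ act as $-1$. Choose $u\in U$ such that every wall through $u$ contains $U$. For unfolded $\o$, the map $\epsilon$ exchanges $V_\o\cap E$ and $V_\o\cap U$. So $V_\o\perp E$ if and only if $V_\o\perp U$. That is,

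(b) a wall of an unfolded orbit contains $p$ if and only if it contains $u$.

Let $C$ be a minimal chamber containing $p$ or $-p$. We claim that

(c) if $x\in\{\s,\t\}$, $H\in\fH(C,xC)$ and $u\notin H$, then $xH=H$.

Since $x$ fixes $p$, we have $p\in H$. By (b), the orbit $\o$ of $H$ is folded. Join each wall of $\o$ to its images under $\s$ and $\t$. The resulting graph is connected and has a loop, so it is a path with loops at the ends. The walls of $\o$ are mutually orthogonal and do not contain $u$. So there is a chamber $C_1$ that lies alternately on the side of $u$ and on the side of $-u$ as we go along the path.

Let $H'\in\o$ and $x'\in\{\s,\t\}$, and recall that $x'u=-u$. If $x'H'\ne H'$, then $H'\notin\fH(C_1,x'C_1)$. If $x'H'=H'$, then $H'\in\fH(A,x'A)$ for every chamber $A$. Now (c) follows from $h_\o(C)\le h_\o(C_1)$, which holds by Corollary \ref{each}.

Write $C=cC_0$, $A=\pr_u(C)=aC_0$ and $B=\pr_{-u}(C)=bC_0$. A minimal gallery from $C$ to $A$ crosses the walls $H\not\ni u$ that separate $C$ from $u$. If $\s H=H$, crossing $H$ does not change the conjugate of $\s$. If $\s H\ne H$, then $H\notin\fH(C,\s C)$ by (c). In this case $\s H$ separates $C$ from $-u$, so the gallery does not cross $\s H$. By \S\ref{setup} (a), crossing $H$ then lengthens the conjugate of $\s$. Therefore
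$$T_{a\i c}\,e_{\s_C}\in v^\ZZ e_{\s_A},\qquad\text{and similarly}\qquad T_{b\i c}\,e_{\t_C}\in v^\ZZ e_{\t_B}.$$
The sets $\fH(C,A)$ and $\fH(C,B)$ are disjoint, so $T_{a\i c}T_{c\i b}=T_{a\i b}$. Hence, up to a power of $v$, the element $[z_C]$ of $\cn$ equals
\[\tag{d}T_{a\i c}\i\,e_{\s_A}\otimes T_{b\i c}\i\,e_{\t_B}=T_{a\i b}\i\,e_{\s_A}\otimes e_{\t_B}.\]

Finally, let $C\in R_p$ be minimal and $C'=\pr_{-p}(C)$. Then $\fH(C,C')$ is the set of walls not containing $p$. It is $D$-stable, so $C'$ is minimal by \S\ref{setup} (a). Its orbits are unfolded, so none of its walls contains $u$, by (b). Thus $C$ and $C'$ give the same $A$ and $B$, and the lemma follows from (d).
\end{proof}

\subsection{} We finish the proof for finite $W$. Let $r$ be the number of orbits and choose a shortest element $z_\co$ in each. By Proposition \ref{span} and Lemma \ref{line}, the $r$ elements $[z_\co]$ generate $\cn$. They form a basis if $\cn$ has rank $r$.

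Localize $\ca$ at the prime ideal $(v-1)$. For a linear map $f$ between $\ch$-modules, $\sum_wT_wfT_{w\i}$ is $\ch$-linear \cite[\S7.1]{GP2}. The central element $\sum_wT_wT_{w\i}$ specializes to $\sharp W$ at $v=1$, so it is now invertible. By averaging, the localization of $\cm_Y$ is a projective module over the localization of $\ch$. So the localization of $\cn$ is a summand of a free module, and hence is free. Its rank is the dimension of its fibre at $v=1$. This fibre is the space of $W$-coinvariants of $\mathbb Q[X\times Y]$, which has dimension $r$.

It remains to remove the power of $v$ in Lemma \ref{line}. Conjugation by $w_S$ permutes $S$ and preserves lengths in $\tW$. So $[z]\mapsto[w_S\cdot z]$ is an $\ca$-linear involution of $\cn$. It sends $e(p)$ to $e(-p)=v^je(p)$. As $e(p)$ belongs to a basis, $v^{2j}=1$ and $j=0$.

\subsection{} Let $W$ be infinite. Every flip takes place in an orbit of a proper subgroup $W_K$. So (1) follows from Theorem \ref{main} (2) and induction. The $e_\co$ generate $\cn$ by Proposition \ref{span}. To prove that they are independent, we construct a linear form on $\cn$ with arbitrarily prescribed values on them.

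Let $F$ be the free $\ca$-module on $X\times Y$, and $F^n$ the span of the pairs of length at most $n$. For spherical $K$, let $F_K\subset F$ be the span of the relations of \S\ref{rel} with $s\in K$. By induction, the theorem holds for $F/F_K$. If $z$ is not shortest in its $W_K$-orbit, use Proposition \ref{span} to choose $r_K(z)\in F^{\ell(z)-1}$ with $z-r_K(z)\in F_K$. Then $F_K\cap F^n$ is spanned by $F_K\cap F^{n-1}$ and the following elements:

(a) $z-z'$, where $z,z'$ have length $n$ and are shortest in the same $W_K$-orbit;

(b) $z-r_K(z)$, where $z$ has length $n$ and is not shortest in its $W_K$-orbit.

Indeed, modulo (a) and (b), the terms of length $n$ of an element of $F_K\cap F^n$ can be made shortest elements of distinct $W_K$-orbits. Their coefficients then vanish, by (2) for $W_K$ and Proposition \ref{span}.

Suppose that $f:F^{n-1}\to\ca$ has been defined, vanishes on each $F_K\cap F^{n-1}$, and has the prescribed values on the shortest elements of $W$-orbits. We extend it to the elements of length $n$ of each orbit $\co$, so that it vanishes on (a) and (b). If $n$ is the minimal length in $\co$, we use the prescribed value; no element of type (b) occurs.

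Otherwise, identify chambers with elements of $W$, and for a coset $Q\in\cp$ let $\mu(Q)$ be the minimum of $h$ on $Q$. The poset $\cp_n=\{Q;\ \mu(Q)\le n\}$ has realization $\Sigma_n$. For $Q\subset Q'$ in $\cp_n$, where $Q'$ is a coset of $W_{K'}$, put
$$c(Q,Q')=\begin{cases}f(r_{K'}(z_C)),&\text{if }\mu(Q)=n>\mu(Q'),\\0,&\text{otherwise.}\end{cases}$$
Here $C$ is any chamber of $Q$ with $h(C)=n$. The choice does not matter: by (1) for the parabolic subgroup of $Q$, two choices give values of $r_{K'}$ that differ by an element of $F_{K'}\cap F^{n-1}$.

For $Q\subset Q'\subset Q''$ we have $c(Q,Q'')=c(Q,Q')+c(Q',Q'')$. There is something to check only if $\mu(Q)=n>\mu(Q'')$. If $\mu(Q')=n$, use the same $C$ for $Q$ and $Q'$. If $\mu(Q')<n$, use $r_{K'}(z_C)-r_{K''}(z_C)\in F_{K''}\cap F^{n-1}$.

Thus $c$ is a simplicial $1$-cocycle on $\Sigma_n$. By Corollary \ref{contr}, there is $\varphi:\cp_n\to\ca$ with
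$$c(Q,Q')=\varphi(Q)-\varphi(Q').$$
The cocycle vanishes on $\cp_{n-1}$, which is nonempty and connected by the same corollary. So there is exactly one such $\varphi$ that is zero on $\cp_{n-1}$. The stabilizer of $(\s,\t)$ in $W$ preserves $\mu$ and $c$, and hence preserves $\varphi$. We may therefore define $f(z_C)=\varphi(\{C\})$ for $h(C)=n$.

Let $Q$ be the coset of $W_K$ containing such a $C$. If $\mu(Q)=n$, then $f(z_C)=\varphi(Q)$, so $f$ vanishes on (a). If $\mu(Q)<n$, then $f(z_C)=c(\{C\},Q)=f(r_K(z_C))$, so $f$ vanishes on (b).

By induction on $n$ we obtain $f:F\to\ca$ vanishing on every $F_{\{s\}}$. It is the required form on $\cn$. This completes the proof of Theorem \ref{basis}.\qed

\medskip

Together with Proposition \ref{span}, the theorem gives the class polynomials of a pair of involutions.

\begin{cor}
For $z\in X\times Y$ there are unique $f_{z,\co}\in\ca$, almost all zero, with $[z]=\sum_\co f_{z,\co}\,e_\co$. They lie in $\NN[v,v-v\i]$, and can be computed from any sequence of the reductions in Proposition \ref{span}.
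\end{cor}

\end{document}
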